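\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\prf}{\noindent{\bf Proof.}\ }
\newcommand{\prfe}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\partial^{\mu}_s}
\newcommand{\br}{\langle\rho\rangle}
\newcommand{\se}{\mathsf e}
\newcommand{\sd}{\mathsf d}
\newcommand{\sr}{\mathsf r}

\title{A short proof of stability\\ in the Stefan problem with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Had\v{z}i\'c and Guo on the
asymptotic stability of flat interfaces in the Stefan problem with surface tension,
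including their high-order energy inequality. The solution comes from a single
contraction on the whole time axis, and fewer derivatives of the data are required.
\end{abstract}

\section{Introduction}

The two-phase Stefan problem with surface tension describes a solid and a liquid which
exchange heat across a moving interface, on which the temperature equals the mean
curvature. Let $n\geq2$ and $\Omega=\T^{n-1}\times(-1,1)$, and let the interface be a
graph $x_n=\rho(t,x')$ with upward unit normal $\nu$. The temperature $v$ solves the heat
equation on both sides of the graph, and the walls $x_n=\pm1$ are insulated. The interface
moves in the direction $\nu$ with speed $\partial_\nu v^--\partial_\nu v^+$, where
$v^-$ and $v^+$ are the temperatures below and above it.

Fix a smooth function $\phi$ which equals $1$ near $0$ and is supported in $(-1,1)$.
The Hanzawa transform \cite{Han}, $u(t,x)=v(t,x',x_n+\phi(x_n)\rho(t,x'))$, moves the
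interface to $\Gamma=\T^{n-1}\times\{0\}$ and the phases to
$\Omega^\pm=\Omega\cap\{\pm x_n>0\}$. The problem becomes
\begin{align}
&u_t-\Delta'u-a\,u_{nn}+B\cdot\nabla'u_n+c\,u_n=0&&\text{in }\Omega^\pm,\label{heat}\\
&u=\nabla\cdot\big(\br^{-1}\nabla\rho\big)&&\text{on }\Gamma,\label{gt}\\
&u_n=0&&\text{on }\{x_n=\pm1\},\label{wall}\\
&\rho_t=\br^2[u_n]&&\text{on }\Gamma,\label{jump}
\end{align}
with $(u,\rho)|_{t=0}=(u_0,\rho_0)$. Here $\br=(1+|\nabla\rho|^2)^{1/2}$,
$[u_n]=u_n^--u_n^+$, $J=1+\phi'\rho$, and
\[
a=\frac{1+\phi^2|\nabla\rho|^2}{J^2},\qquad B=\frac{2\phi\nabla\rho}{J},\qquad
c=\frac{\phi(\Delta\rho-\rho_t)}{J}-\frac{(\phi^2)'|\nabla\rho|^2}{J^2}
+\frac{\phi''\rho\,a}{J}.
\]

\noindent{\em Notation.} The operators $\nabla'$ and $\Delta'$ act in $x'$, and
$u_n=\partial_{x_n}u$. We always have $u(t)\in H^1(\Omega)$, while second derivatives
of $u$ are taken in each phase separately. We put $\dd=\partial_t^s\partial_{x'}^\mu$ and
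\[
\|w\|_l^2=\sum_{|\mu|+2s\leq2l}\|\dd w(t)\|_{L^2}^2,\qquad \|w\|=\|w\|_0,
\]
where the $L^2$-norm is over $\Omega$ or $\Gamma$, according to where $w$ is defined.
Thus $\|w\|_l$ is a function of time, and it involves no normal derivatives. We fix an
integer $k$ with $4k>n-1$. Constants depend only on $n$, $k$, $\phi$ and the torus.

With $U=\dd u$, $\omega=\dd\rho$ and sums over $|\mu|+2s\leq2k$, the energy and the
dissipation of Had\v{z}i\'c and Guo \cite{HG} are
\begin{align*}
\E={}&\sum\int_\Omega\big\{U^2+|\nabla'U|^2+aU_n^2\big\}
+\sum\int_\Gamma\Big\{\frac{|\nabla\omega|^2+|\nabla^2\omega|^2}{\br}
-\frac{|(\nabla^2\omega)\nabla\rho|^2}{\br^3}\Big\},\\
\D={}&\sum\int_\Omega\big\{U_t^2+|\nabla'U|^2+aU_n^2+|\nabla'^2U|^2
+2a|\nabla'U_n|^2+a^2U_{nn}^2\big\}+2\sum\int_\Gamma\frac{|\nabla\omega_t|^2}{\br}.
\end{align*}
A {\em solution} on $[0,T]$ is a pair $z=(u,\rho)$ with $\inf J>0$ which satisfies
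\eqref{heat}--\eqref{jump}, and for which the derivatives occurring in $\E$ lie in
$L^\infty(0,T;L^2)$ and those occurring in $\D$ lie in $L^2(0,T;L^2)$.

The initial energy $\E(u_0,\rho_0)$ contains the time derivatives
$z^{(j)}=(u^{(j)},\rho^{(j)})=\partial_t^jz(0)$, $0\leq j\leq k$, which are computed
recursively from \eqref{jump} and \eqref{heat}. We call the data {\em admissible} if
$\inf J(0)>0$ and the following hold.
\begin{enumerate}
\item[(i)] $\partial^\mu z^{(j)}\in H^1(\Omega)\times H^2(\Gamma)$ for $|\mu|+2j\leq2k$,
and $u^{(j)}\in H^2(\Omega^\pm)$ for $j<k$.
\item[(ii)] The $z^{(j)}$ satisfy the relations obtained by applying $\partial_t^j$ at
$t=0$ to \eqref{heat}, \eqref{wall}, \eqref{jump} for $j<k$, and to \eqref{gt} for
$j\leq k$.
\end{enumerate}
These are the usual compatibility conditions, which are left implicit in \cite{HG}. They
are necessary, as one sees by taking traces at $t=0$ of a solution. We prove the following.

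\begin{theorem}\label{th:main}
There are $M^*,K_1,K_2>0$ with the following property. Let $(u_0,\rho_0)$ be admissible,
define the constant $\bar\rho$ by
$|\Gamma|\bar\rho=\int_\Gamma\rho_0-\int_\Omega u_0(1+\phi'\rho_0)$, and assume that
\[
\E(u_0,\rho_0)+|\Gamma|\,|\bar\rho|\leq M^*.
\]
Then \eqref{heat}--\eqref{jump} has a global solution with these data, and
\begin{align}
\E(t)+\frac12\int_s^t\D(\tau)\,d\tau&\leq\E(s),&&t\geq s\geq0,\label{energy}\\
\E(t)+\|\rho(t)-\bar\rho\|^2&\leq K_1e^{-K_2t},&&t\geq0.\label{decay}
\end{align}
Any solution on an interval $[0,T]$ with the same data and with $\E\leq2M^*$ coincides
with this one. In particular, there is only one solution satisfying \eqref{energy}.
\end{theorem}

For $k\geq n$ this is the main result of \cite[Theorem 1.1]{HG}. The proof given there
adds a fourth-order regularization to \eqref{jump}, constructs local solutions by an
iteration with variable coefficients, continues them by estimates uniform in the
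regularization, and passes to the limit. The same energy method has been applied to
circles and spheres \cite{HG2,Ha}. Global weak solutions, without uniqueness, go back to
Luckhaus \cite{Lu}. A second approach to strong solutions rests on maximal
$L^p$-regularity. It gives local existence near a flat interface \cite{EPS}, stability of
equilibria for general models \cite{PSZ,PS}, and convergence to equilibria in a cylinder
with boundary contact \cite{Ra}. These results use other function spaces, with boundary
data of fractional order, and they do not address the inequality \eqref{energy}.

Our proof treats the problem as a perturbation of its linearization at $(0,0)$, and it
rests on two observations. First, one energy identity for the linearization, with
forcing terms in all three equations, gives an estimate without loss of derivatives in
integer-order $L^2$-norms, provided that the curvature error is kept in divergence form.
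The linearization is symmetric, so it is solved by an eigenfunction expansion. Second,
\eqref{heat} is linear in $u$, and its coefficients depend smoothly on $x_n$. After
division by $a$, every nonlinear term is therefore estimated on the slices
$x_n=\mathrm{const}$ by the fact that $\|\cdot\|_k$ is an algebra norm. A single
nonlinear estimate then yields existence, uniqueness and \eqref{energy}. We need no
regularization, no local theory, no continuation argument, no commutator estimates and no
normal derivatives of order above two.

Several ingredients are borrowed. The multiplier in Lemma~\ref{lm:identity} and the
conservation law in Lemma~\ref{lm:mean} come from \cite{HG}. Contraction around the
linearization in exponentially weighted spaces is the usual scheme of the maximal
regularity approach \cite{PSZ,PS}. Lemma~\ref{lm:linear} is an instance of the form
method of Lions \cite{Li}, and \eqref{lift} is a standard lifting of traces,
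cf.\ \cite{LM}. Normalizing the coefficient of $u_{nn}$ and working in
$L^2_{x_n}H^s_{x'}$ is familiar from elliptic estimates for water waves, see
e.g.\ \cite{ABZ}. No result of these works is assumed below.

Section~\ref{se:model} treats the linear model problem. Section~\ref{se:iter} sets up the
iteration and estimates the nonlinearity. The energy inequality is derived in
Section~\ref{se:energy}, and Theorem~\ref{th:main} is proved in Section~\ref{se:global}.

\section{Energy identities and the model problem}\label{se:model}

Given $F=(f,g,h)$, where $g$ is a vector field on $\Gamma$, consider
\begin{equation}\label{model}
\begin{aligned}
&u_t-\Delta u=f\quad\text{in }\Omega^\pm,\qquad u_n=0\quad\text{on }\{x_n=\pm1\},\\
&u=\nabla\cdot(\nabla\rho+g),\qquad [u_n]=\rho_t+h\quad\text{on }\Gamma.
\end{aligned}
\end{equation}
For $l\in\{0,k\}$ we use the flat versions of $\E$ and $\D$,
\[
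E_l=\|(u,\nabla u)\|_l^2+\|(\nabla\rho,\nabla^2\rho)\|_l^2,\qquad
D_l=\|(u_t,\nabla u,\nabla^2u)\|_l^2+2\|\nabla\rho_t\|_l^2,
\]
and the seminorms
\begin{align*}
\se_l(z)^2&=E_l+\|\rho\|_l^2,\\
\sd_l(z)^2&=\|(u,\nabla u,u_t,\nabla'\nabla u)\|_l^2
+\|(\nabla\rho,\nabla^2\rho,\nabla^3\rho,\rho_t,\nabla\rho_t)\|_l^2,\\
\sr_l(F)^2&=\|f\|_l^2+\|(g,\nabla g,\nabla^2g,g_t,h,\nabla h)\|_l^2 .
\end{align*}
Note that $E_l\leq\sd_l^2$, and that $\sd_l$ does not contain $u_{nn}$. For
$0<T\leq\infty$, let $X_l(T)$ be the Banach space of pairs $z$ such that $\dd z$ is
continuous in time with values in $H^1(\Omega)\times H^2(\Gamma)$ for $|\mu|+2s\leq2l$, and
\[
\|z\|_{X_l(T)}=\sup_t\se_l(z)+\|e^{\gamma t}\sd_l(z)\|_{L^2(0,T)}<\infty .
\]
The constant $\gamma>0$ is fixed in the next proof. In this section $T<\infty$ and
$\sr_l(F)\in L^2(0,T)$. A {\em solution of order $l$} is a solution $z\in X_l(T)$ of
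\eqref{model} with $D_l\in L^1(0,T)$.

Since \eqref{model} has constant coefficients, it is preserved by mollification in
$(t,x')$. The identities below are derived for mollified solutions, and their
time-integrated forms pass to the limit. In particular, the quantities that we
differentiate are absolutely continuous in time.

\begin{lemma}\label{lm:identity}
A solution of order $l$ satisfies, with constants independent of $T$,
\begin{gather}
\sd_l^2\leq C(D_l+\sr_l^2),\qquad
\frac{d}{dt}E_l+D_l\leq C\,\sr_l(\sr_l+\sd_l),\label{diff}\\
\|z\|_{X_l(T)}\leq C\,\se_l(z)(0)+C\|e^{\gamma t}\sr_l(F)\|_{L^2(0,T)}.\label{apriori}
\end{gather}
\end{lemma}

\prf
Since $\dd z$ solves \eqref{model} with forcing $\dd F$, we may assume $l=0$. On $\Gamma$
the function $u$ is a divergence. Hence $\int_\Gamma u=0$, and $\|u\|\leq C\|\nabla u\|$.
The two conditions on $\Gamma$ also give
\[
\|\nabla\rho\|_{H^2}\leq C\|u\|_{H^1(\Gamma)}+C\|g\|_{H^2},\qquad
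\|\rho_t\|\leq\|[u_n]\|+\|h\|.
\]
The first inequality in \eqref{diff} now follows from the trace inequality.

Integration by parts in $\Omega^\pm$ gives
\begin{align*}
-2\int_\Omega(u+u_t)\Delta u&=2\|\nabla u\|^2+\frac{d}{dt}\|\nabla u\|^2
-2\int_\Gamma[u_n](u+u_t),\\
\|\Delta u\|^2&=\|\nabla^2u\|^2+2\int_\Gamma[u_n]\Delta'u .
\end{align*}
Multiply the heat equation by $u_t-\Delta u+2u=f+2u$. With $P=1+\partial_t-\Delta'$ we get
\[
\frac{d}{dt}\|(u,\nabla u)\|^2+\|u_t\|^2+2\|\nabla u\|^2+\|\nabla^2u\|^2
-2\int_\Gamma[u_n]Pu=\int_\Omega f(f+2u).
\]
By the boundary conditions,
$-\int_\Gamma[u_n]Pu=\int_\Gamma\nabla(\rho_t+h)\cdot P(\nabla\rho+g)$. Moreover,
\[
2\int_\Gamma\nabla\rho_t\cdot P\nabla\rho
=\frac{d}{dt}\|(\nabla\rho,\nabla^2\rho)\|^2+2\|\nabla\rho_t\|^2 .
\]
We arrive at the identity
\[
\frac{d}{dt}E_0+D_0+\|\nabla u\|^2=\int_\Omega f(f+2u)
-2\int_\Gamma\big\{\nabla\rho_t\cdot Pg+\nabla h\cdot P(\nabla\rho+g)\big\}.
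\]
Since $\|Pg\|\leq C\sr_0$ and $\|P\nabla\rho\|\leq C\sd_0$, the second inequality in
\eqref{diff} follows.

By \eqref{diff}, Young's inequality and $E_0\leq\sd_0^2$, there is $\gamma>0$ such that
\[
\frac{d}{dt}E_0+2\gamma(E_0+\sd_0^2)\leq C\sr_0^2 .
\]
Multiplying by $e^{2\gamma t}$ and integrating, we bound $\sup E_0^{1/2}$ and
$\|e^{\gamma t}\sd_0\|_{L^2}$ by the right-hand side of \eqref{apriori}. Finally,
$\|\rho(t)\|\leq\|\rho(0)\|+\int_0^t\sd_0\leq\|\rho(0)\|+C\|e^{\gamma t}\sd_0\|_{L^2}$.
\prfe

The next lemma will account for the weights in $\E$.

\begin{lemma}\label{lm:weight}
Let $z$ be a solution of order $0$, and let $p,q$ be components of
$(\nabla\rho,\nabla^2\rho)$. If $\beta\in L^\infty(0,T;W^{1,\infty}(\Omega))$ and
$\|\beta_t\|_\infty\in L^2(0,T)$, then
\[
\Big|\frac{d}{dt}\int_\Omega\beta u_n^2\Big|+\Big|\frac{d}{dt}\int_\Gamma\beta pq\Big|
\leq C\|\beta_t\|_\infty E_0+C\|\beta\|_{W^{1,\infty}}(D_0+\sr_0^2).
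\]
\end{lemma}

\prf
Integrating by parts in $x_n$, and using $u_t=\nabla\cdot(\nabla\rho_t+g_t)$ on $\Gamma$,
we find
\begin{align*}
\frac{d}{dt}\int_\Omega\beta u_n^2&=\int_\Omega\big\{\beta_tu_n^2-2(\beta u_n)_nu_t\big\}
-2\int_\Gamma\nabla\big(\beta(\rho_t+h)\big)\cdot(\nabla\rho_t+g_t),\\
\frac{d}{dt}\int_\Gamma\beta pq&=\int_\Gamma\beta_tpq
+\langle p_t,\beta q\rangle_{H^{-1},H^1}+\langle q_t,\beta p\rangle_{H^{-1},H^1}.
\end{align*}
We have $\|(p,q)\|_{H^1}+\|(p_t,q_t)\|_{H^{-1}}\leq C\sd_0$, and the claim follows from
\eqref{diff}.
\prfe

\begin{lemma}\label{lm:linear}
Let $\sr_k(F)\in L^2(0,T)$. Suppose that $z^{(0)},\dots,z^{(k)}$ satisfy {\rm(i)}, and
satisfy {\rm(ii)} with the equations \eqref{model} in place of
\eqref{heat}--\eqref{jump}. Then \eqref{model} has a unique solution of order $k$ with
$\partial_t^jz(0)=z^{(j)}$ for $j\leq k$.
\end{lemma}

\prf
Uniqueness, already at order $0$, follows from \eqref{apriori}.

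{\em Step 1: order $0$.} Here we assume only that $\sr_0(F)\in L^2(0,T)$, so that
$g\in C([0,T];H^1)$, and that $(u_0,\rho_0)\in H^1(\Omega)\times H^2(\Gamma)$ satisfies
$u_0=\nabla\cdot(\nabla\rho_0+g(0))$ on $\Gamma$. Let $K=(-\Delta')^{-1}$ on functions of
mean zero on $\Gamma$. On $V=\{\varphi\in H^1(\Omega):\int_\Gamma\varphi=0\}$ define
\[
(\varphi,\psi)_V=\int_\Omega\nabla\varphi\cdot\nabla\psi,\qquad
(\varphi,\psi)_H=\int_\Omega\varphi\psi+\int_\Gamma\varphi K\psi ,
\]
and let $H\subset L^2(\Omega)\times H^{-1}(\Gamma)$ be the completion of $V$ in the second
norm. The functional
$\ell(\varphi)=\int_\Omega f\varphi+\int_\Gamma(h+K\nabla\cdot g_t)\varphi$ belongs to
$L^2(0,T;H')$, because $h+K\nabla\cdot g_t\in L^2(0,T;H^1(\Gamma))$. We solve
\[
(u_t,\varphi)_H+(u,\varphi)_V=\ell(\varphi)\quad\text{for }\varphi\in V,\qquad u(0)=u_0 .
\]
Since $V$ embeds compactly in $H$, there is an orthonormal basis of $H$ which is
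orthogonal in $V$. In this basis the problem reads $y_i'+\lambda_iy_i=\ell_i$ with
$\lambda_i>0$. Squaring gives $(y_i')^2+(\lambda_iy_i^2)'\leq\ell_i^2$. Integrating in $t$
and summing over $i$, we obtain $u\in H^1(0,T;H)\cap C([0,T];V)$.

Put $\rho=m(t)+K(\nabla\cdot g-u|_\Gamma)$, where $m(0)$ is the mean of $\rho_0$ and
$|\Gamma|m'=\int_\Omega(u_t-f)-\int_\Gamma h$. Then
$\rho\in H^1(0,T;H^1)\cap C([0,T];H^2)$, $\rho(0)=\rho_0$, and
$u=\nabla\cdot(\nabla\rho+g)$ on $\Gamma$. Moreover,
\[
\int_\Omega\nabla u\cdot\nabla\varphi=\int_\Omega(f-u_t)\varphi+\int_\Gamma(\rho_t+h)\varphi
\]
holds for $\varphi\in V$ and for $\varphi=1$, hence for all $\varphi\in H^1(\Omega)$. Take
$\varphi=-\Delta'\Pi u$, where $\Pi$ is a Fourier truncation in $x'$. The trace and
Poincar\'e inequalities give
\[
\|\nabla'\nabla\Pi u\|\leq C\|f-u_t\|+C\|\nabla(\rho_t+h)\|
\]
uniformly in $\Pi$. Since $u_{nn}=u_t-\Delta'u-f$ in $\Omega^\pm$, it follows that
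$u\in L^2(0,T;H^2(\Omega^\pm))$, and then $\rho\in L^2(0,T;H^3)$. Green's formula yields
the two conditions on $u_n$. Thus $z$ is a solution of order $0$.

{\em Step 2: order $k$.} For $|\mu|+2s\leq2k$, Step 1 provides a solution $z^{\mu,s}$ of
order $0$ with forcing $\dd F$ and initial value $\partial^\mu z^{(s)}$. By uniqueness,
$\Pi z^{\mu,s}=\partial^\mu\Pi z^{0,s}$ for every $\Pi$, so that
$z^{\mu,s}=\partial^\mu z^{0,s}$. For $s<k$, integrate the equations for $z^{0,s+1}$ in
time and use the compatibility relations for $z^{(s)}$. This shows that
$z^{(s)}+\int_0^tz^{0,s+1}$ solves the same problem as $z^{0,s}$, and hence equals it.
Therefore $z=z^{0,0}$ satisfies $\dd z=z^{\mu,s}$.
\prfe

\section{Iteration scheme and the basic estimates}\label{se:iter}

Divide \eqref{heat} by $a$ and \eqref{jump} by $\br^2$. Then \eqref{heat}--\eqref{jump}
becomes the model problem \eqref{model} with $F=N(z)=(f,g,h)$, where
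\begin{equation}\label{N}
\begin{gathered}
f=(1-a^{-1})(u_t-\Delta'u)-a^{-1}(B\cdot\nabla'u_n+c\,u_n),\\
g=(\br^{-1}-1)\nabla\rho,\qquad h=(\br^{-2}-1)\rho_t .
\end{gathered}
\end{equation}
We shall iterate the map which sends $z$ to the solution of \eqref{model} with forcing
$N(z)$.

For functions on $\Gamma$ and $l\in\{0,k\}$ we have, at each time,
\begin{equation}\label{algebra}
\|v\|_\infty\leq C\|v\|_k,\qquad\|vw\|_l\leq C\|v\|_k\|w\|_l .
\end{equation}
The first bound is the Sobolev inequality, since $2k>(n-1)/2$, and it implies the second
for $l=0$. For $l=k$, each term in Leibniz' formula is a product of two factors controlled
in $H^{2k-i}(\Gamma)$ and $H^{2k-j}(\Gamma)$, with $i+j\leq2k$. These exponents are
nonnegative and their sum exceeds $(n-1)/2$. Hence the product is in $L^2$ by the Sobolev
and H\"older inequalities.

\begin{lemma}\label{lm:N}
There is $\delta_0>0$ such that, at any time when
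$\se_k(z),\se_k(\tilde z)\leq\delta_0$, we have
\[
\sr_l\big(N(z)-N(\tilde z)\big)\leq
C\,\se_k(z)\,\sd_l(z-\tilde z)+C\,\se_l(z-\tilde z)\,\sd_k(\tilde z),\qquad l\in\{0,k\}.
\]
In particular, $\sr_k(N(z))\leq C\,\se_k(z)\,\sd_k(z)$.
\end{lemma}

\prf
Let $p=(\rho,\nabla\rho)$. Call $\Psi(x_n,p)$ a {\em coefficient} if it is holomorphic and
bounded for $p$ in a complex neighborhood of $0$, uniformly in $x_n$. Expanding in a power
series and using \eqref{algebra}, we obtain, on each slice $x_n=\mathrm{const}$ and
uniformly in $x_n$,
\begin{equation}\label{coef}
\|\Psi(x_n,p)\|_k\leq C,\qquad\|\Psi(x_n,p)-\Psi(x_n,\tilde p)\|_l\leq C\|p-\tilde p\|_l .
\end{equation}
We claim that each component of $f,g,\nabla g,\nabla^2g,g_t,h,\nabla h$ is a finite sum of
terms $\Psi YZ$, where $\Psi$ is a coefficient, $Y$ is one of the functions listed in
$\se_l$, $Z$ is one of those listed in $\sd_l$, and at most one of $Y,Z$ involves $u$.

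Indeed, a coefficient that vanishes at $p=0$ is a sum of terms $\Psi Y$ with $Y$ a
component of $p$. This covers all of $f$ except for the terms $\Psi\,\Delta\rho\,u_n$ and
$\Psi\,u_n\,\rho_t$, in which we take $Y=\Delta\rho$ and $Y=u_n$ respectively. Next,
$g=G(\nabla\rho)$ and $h=Q(\nabla\rho)\rho_t$, where $G$, $G'$ and $Q$ vanish at $0$. The
claim for the remaining components is read off from
\begin{gather*}
\nabla g=G'\nabla^2\rho,\qquad g_t=G'\nabla\rho_t,\qquad
\nabla^2g=G'\nabla^3\rho+G''(\nabla^2\rho,\nabla^2\rho),\\
\nabla h=Q\nabla\rho_t+(Q'\nabla^2\rho)\rho_t .
\end{gather*}

Now write
\[
\Psi YZ-\tilde\Psi\tilde Y\tilde Z
=\Psi Y(Z-\tilde Z)+\Psi(Y-\tilde Y)\tilde Z+(\Psi-\tilde\Psi)\tilde Y\tilde Z .
\]
On each slice apply \eqref{algebra} and \eqref{coef}, measuring the difference in
$\|\cdot\|_l$ and the other factors in $\|\cdot\|_k$. For the terms of $f$, all factors but
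the one containing $u$ are bounded uniformly in $x_n$, and we conclude by taking the
$L^2$-norm in $x_n$. The last assertion is the case $\tilde z=0$.
\prfe

The energy $\E$ does not control the mean of $\rho$, which we recover from the
conservation of heat.

\begin{lemma}\label{lm:mean}
There is $\theta>0$ such that every solution with $|\bar\rho|\leq\theta$ and
$\E\leq\theta$ on $[0,T]$ satisfies
\begin{equation}\label{equiv}
E_k+\|\rho-\bar\rho\|_k^2\leq C\E,\qquad\text{and hence}\qquad
\se_k\leq C\big(\E^{1/2}+|\bar\rho|\big).
\end{equation}
The same holds at $t=0$ for admissible data with $|\bar\rho|,\E(u_0,\rho_0)\leq\theta$.
\end{lemma}

\prf
The left-hand side of \eqref{heat}, multiplied by $J$, equals
\[
(Ju)_t-\nabla'\cdot\big(J\nabla'u-\phi u_n\nabla\rho\big)
-\partial_n\big(Jau_n-\phi\nabla\rho\cdot\nabla'u+\phi\rho_tu\big).
\]
The last flux vanishes on the walls, and its jump across $\Gamma$ is $\br^2[u_n]=\rho_t$.
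Integrating over $\Omega^\pm$, we find that $\int_\Gamma\rho-\int_\Omega Ju$ is constant,
and so equals $|\Gamma|\bar\rho$. If $m(t)$ is the mean of $\rho$, this says
\begin{equation}\label{cons}
\Big(|\Gamma|-\int_\Omega\phi'u\Big)(m-\bar\rho)
=\int_\Omega u\,\big(1+\phi'(\rho-m+\bar\rho)\big).
\end{equation}
For admissible data, apply the same computation to $\sum_{j\leq k}t^jz^{(j)}/j!$. By (ii),
it gives \eqref{cons} and its first $k$ time derivatives at $t=0$, which is all we use.

By the Cauchy--Schwarz inequality, the terms of $\E$ containing $\nabla^2\omega$ add up to
at least $\br^{-3}|\nabla^2\omega|^2$. Hence $\|u\|_k^2\leq\E$ and
\[
\|\nabla\rho\|_\infty^2\leq C\|\nabla\rho\|_k^2\leq C(1+\|\nabla\rho\|_\infty)\E .
\]
Thus $\|\nabla\rho\|_\infty\leq C$ and $\|\rho-m\|_k\leq C\|\nabla\rho\|_k\leq C\E^{1/2}$.
For small $\theta$, the first factor in \eqref{cons} has an inverse which is bounded in
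$\|\cdot\|_k$, by \eqref{algebra} and the geometric series. Therefore
$\|m-\bar\rho\|_k\leq C\E^{1/2}$. Now $\rho$ and $\nabla\rho$ are uniformly small, so that
$a$ and $\br$ are close to $1$, and $E_k\leq C\E$.
\prfe

\section{Energy estimates}\label{se:energy}

\begin{lemma}\label{lm:energy}
Let $z$ be a solution of order $k$ of \eqref{model} with $F=N(z)$, and let
$\se_k(z)\leq\delta$ on $[0,T]$. If $\delta$ is small enough, then $\E$ is absolutely
continuous, and almost everywhere
\[
\frac{d}{dt}\E+\frac12\D\leq0,\qquad\E\leq C\D .
\]
\end{lemma}

\prf
Lemma~\ref{lm:N} gives $\sr_k\leq C\delta\,\sd_k$. For small $\delta$ we then deduce from
\eqref{diff} that
\[
\sd_k^2\leq CD_k,\qquad\frac{d}{dt}E_k+D_k\leq C\delta D_k .
\]
The difference $\E-E_k$ is a finite sum of integrals of the two types in
Lemma~\ref{lm:weight}, formed with the solutions $\dd z$. The weights $\beta$ are $a-1$,
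$\br^{-1}-1$ and $-\br^{-3}\partial_i\rho\,\partial_j\rho$. Each of them is a smooth
function of $(x_n,\rho,\nabla\rho)$ which vanishes when $(\rho,\nabla\rho)=0$. Hence, by
\eqref{algebra},
\[
\|\beta\|_{W^{1,\infty}}\leq C\se_k\leq C\delta,\qquad\|\beta_t\|_\infty\leq C\sd_k .
\]
Since $E_k\leq\se_k\sd_k\leq\delta\,\sd_k$, Lemma~\ref{lm:weight} yields
$|\frac{d}{dt}(\E-E_k)|\leq C\delta D_k$. Also $|\D-D_k|\leq C\delta D_k$, directly from
the definitions. Therefore $\frac{d}{dt}\E+\D\leq C\delta\D$, which gives the first claim.
The second follows from $\E\leq CE_k\leq C\sd_k^2\leq C\D$.
\prfe

\section{Global stability}\label{se:global}

{\em Proof of Theorem~\ref{th:main}.} We choose first $\delta\leq\delta_0$ small, and then
$M^*$ small in terms of $\delta$. Write $X_k=X_k(\infty)$. By Lemma~\ref{lm:mean}, the
value $\varepsilon$ of $\se_k$ at $t=0$ is at most $C\sqrt{M^*}$.

{\bf Existence.} Consider the closed set
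\[
\mathcal B=\big\{z\in X_k:\ \|z\|_{X_k}\leq\delta,\quad
\partial_t^jz(0)=z^{(j)}\text{ for }0\leq j\leq k\big\}.
\]
No boundary conditions are imposed on its elements. To see that it is not empty, let
$L=1-\Delta'$ and set
\begin{equation}\label{lift}
z^*(t)=\sum_{j=0}^k\frac{t^j}{j!}\,\phi(tL)\,z^{(j)} .
\end{equation}
This pair has the required derivatives at $t=0$ and vanishes for $t\geq1$. On a Fourier
mode where $L=\lambda\geq1$, the multiplier $\partial_t^s(t^j\phi(t\lambda))$ is bounded by
$C\lambda^{s-j}$ in $L^\infty_t$ and by $C\lambda^{s-j-1/2}$ in $L^2_t$. Plancherel's
theorem in $x'$ gives
\[
\|z^*\|_{X_k}\leq C\sum_{j=0}^k\|L^{k-j}z^{(j)}\|_{H^1(\Omega)\times H^2(\Gamma)}
\leq C\varepsilon\leq\delta .
\]
Here we have used that $\sd_k$ contains only one normal derivative.

Let $z\in\mathcal B$ and $N(z)=(f,g,h)$. By Lemma~\ref{lm:N},
$\|e^{\gamma t}\sr_k(N(z))\|_{L^2}\leq C\delta^2$. The values at $t=0$ of
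$\partial_t^jf$, $\partial_t^jh$ for $j<k$, and of $\partial_t^jg$ for $j\leq k$, are
computed from \eqref{N} by Leibniz' rule and depend only on $z^{(0)},\dots,z^{(k)}$. The
equations \eqref{model} with $F=N(z)$ differ from \eqref{heat}--\eqref{jump} only by the
factors $a^{-1}$ and $\br^{-2}$. Hence (ii) gives the compatibility relations required in
Lemma~\ref{lm:linear}. That lemma, applied on every finite interval, provides a solution
$\Phi(z)$ of \eqref{model} with forcing $N(z)$ and with the prescribed derivatives at
$t=0$. By \eqref{apriori} and Lemma~\ref{lm:N}, for $z,\tilde z\in\mathcal B$,
\[
\|\Phi(z)\|_{X_k}\leq C\varepsilon+C\delta^2\leq\delta,\qquad
\|\Phi(z)-\Phi(\tilde z)\|_{X_k}\leq C\delta\|z-\tilde z\|_{X_k}
\leq\tfrac12\|z-\tilde z\|_{X_k}.
\]
Thus $\Phi$ has a fixed point $z\in\mathcal B$, which is a global solution of
\eqref{heat}--\eqref{jump}.

{\bf Energy inequality and decay.} Lemma~\ref{lm:energy} applies to $z$. It gives
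\eqref{energy}, and also $\frac{d}{dt}\E\leq-K_2\E$ for some $K_2>0$. Hence
$\E(t)\leq\E(0)e^{-K_2t}$, and \eqref{decay} follows from \eqref{equiv}.

{\bf Uniqueness.} Let $\tilde z$ be a solution on $[0,T]$, $T<\infty$, with the same
initial value and with $\E\leq2M^*$. By Lemma~\ref{lm:mean}, $\se_k(\tilde z)\leq\delta$
almost everywhere. Since $k\geq1$, it follows that $\tilde z\in X_0(T)$. Thus $\tilde z-z$
is a solution of order $0$ of \eqref{model}, with forcing $N(\tilde z)-N(z)$ and initial
value zero. Lemma~\ref{lm:N} with $l=0$ gives
\[
\sr_0\big(N(\tilde z)-N(z)\big)\leq C\delta\,\sd_0(\tilde z-z)+C\,\se_0(\tilde z-z)\,\sd_k(z).
\]
Since $\|z\|_{X_k}\leq\delta$, we conclude from \eqref{apriori} that
$\|\tilde z-z\|_{X_0(T)}\leq C\delta\|\tilde z-z\|_{X_0(T)}$. Hence $\tilde z=z$.
\prfe

\noindent{\bf Remark.} For $k\geq n$, as in \cite{HG}, the solution is classical. Indeed,
$u$, $u_t$ and $\nabla'^2u$ are continuous in time with values in
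$H^1_{x_n}H^{2k-2}_{x'}$. By \eqref{heat}, $u_{nn}$ is continuous with values in
$L^2_{x_n}H^{2k-2}_{x'}$, so that $u_n$ and $\nabla'u_n$ are continuous with values in
$H^1_{x_n}H^{2k-3}_{x'}$ in each phase. Since $2k-3>(n-1)/2$, the functions $u$, $u_t$,
$\nabla u$ and $\nabla'\nabla u$ are continuous up to the boundary of each phase. By
\eqref{heat}, so is $u_{nn}$.

\begin{thebibliography}{99}

\bibitem{ABZ}
Alazard, T., Burq, N., Zuily, C.:
On the Cauchy problem for gravity water waves.
{\em Invent. Math.} {\bf 198}, 71--163 (2014)

\bibitem{EPS}
Escher, J., Pr\"uss, J., Simonett, G.:
Analytic solutions for a Stefan problem with Gibbs--Thomson correction.
{\em J. Reine Angew. Math.} {\bf 563}, 1--52 (2003)

\bibitem{Ha}
Had\v{z}i\'c, M.:
Orthogonality conditions and asymptotic stability in the Stefan problem with surface
tension.
{\em Arch. Ration. Mech. Anal.} {\bf 203}, 719--745 (2012)

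\bibitem{HG}
Had\v{z}i\'c, M., Guo, Y.:
Stability in the Stefan problem with surface tension (I).
{\em Comm. Partial Differential Equations} {\bf 35}, 201--244 (2010); arXiv:0801.1083

\bibitem{HG2}
Had\v{z}i\'c, M., Guo, Y.:
Stability in the Stefan problem with surface tension (II).
arXiv:0905.3600

\bibitem{Han}
Hanzawa, E.-I.:
Classical solutions of the Stefan problem.
{\em T\^ohoku Math. J.} {\bf 33}, 297--335 (1981)

\bibitem{Li}
Lions, J.-L.:
{\em \'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}.
Springer (1961)

\bibitem{LM}
Lions, J.-L., Magenes, E.:
{\em Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I.
Springer (1972)

\bibitem{Lu}
Luckhaus, S.:
Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting
temperature.
{\em European J. Appl. Math.} {\bf 1}, 101--111 (1990)

\bibitem{PS}
Pr\"uss, J., Simonett, G.:
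{\em Moving Interfaces and Quasilinear Parabolic Evolution Equations}.
Birkh\"auser (2016)

\bibitem{PSZ}
Pr\"uss, J., Simonett, G., Zacher, R.:
Qualitative behavior of solutions for thermodynamically consistent Stefan problems with
surface tension.
{\em Arch. Ration. Mech. Anal.} {\bf 207}, 611--667 (2013)

\bibitem{Ra}
Rauchecker, M.:
Strong solutions to the Stefan problem with Gibbs--Thomson correction and boundary contact.
arXiv:2001.06438

\end{thebibliography}
\end{document}
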